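# The source coding game with a helpful switcher is uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Berger's source coding game, a switcher builds a source sequence by choosing among several memoryless subsources, and a coder compresses the result. Palaiyanur, Chang and Sahai found the rate-distortion function when the switcher is an adversary with noisy advance knowledge of the subsources, and when it is a helper with perfect advance knowledge. They left open the helper with noisy knowledge. We show that, with full lookahead, this case has no computable answer: no algorithm approximates the rate-distortion function to within one nat, or any other fixed number of nats. The problem has finite alphabets, an IID environment, one encoder, one decoder and no side information.

It follows that the achievable rate of Zhao, Chia and Weissman for lossy compression with noncausal actions exceeds the optimum by an arbitrarily large amount on some instances. The same is true of every other computable upper bound. The proof constructs a source whose near-optimal codes must tie the positions of a block together by permutations, and then applies the undecidability of subgroup tests due to Bowen, Chapman, Lubotzky and Vidick.

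## I. Introduction

### A. Motivation

A sensor that decides where to look has some control over the data that must later be compressed. Berger [1] modelled such a sensor as a switch that selects one of several subsources at each time. Palaiyanur, Chang and Sahai [2], with active vision in mind, let the switcher see the environment before it chooses. They asked how much rate must be provided if the sensor is hostile, and how little suffices if the sensor and the code are designed together.

Their answer to the first question is a single-letter formula, and it holds even when the switcher's view is noisy. They answered the second question for a switcher that sees the whole block perfectly. A cooperating sensor, however, would normally have only an imperfect preview of the scene. For that case [2, Section V] gives an upper bound and states that the problem is open.

The problem looks modest, since once the switching rule is fixed it is ordinary point-to-point compression. The difficulty lies in the order of the decisions. The switcher acts knowing part of the randomness, the rest is then revealed, and finally the encoder picks a codeword. We show that this order is enough to encode the halting problem.

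### B. Causality and computability in information theory

Noncausal knowledge of a memoryless state often changes the answer to a coding problem without making it harder to state. Shannon's formula for causal channel state [3] and the Gelfand–Pinsker formula for noncausal state [4] are both single-letter.

Zhao, Chia and Weissman [5] studied the corresponding compression problem, in which an agent acts on a state sequence before the outcome is compressed. Their model contains the helpful switcher considered here. They solved the lossless problem for both causal and noncausal knowledge, and the lossy problem for causal knowledge. For the lossy noncausal problem they gave an achievable rate.

Several other problems of information theory are known to have no algorithmic solution. Elkouss and Pérez-García [6] showed this for the capacity of finite-state channels. Li [7] and Kühne and Yashfe [8] proved that conditional independence implication is undecidable. Very recently, capacities of memoryless relay and interference channels and of Gaussian networks were shown to be uncomputable; see [9] and the work of Peng described there. These coding problems involve memory or several communicating terminals. Ours has a memoryless environment and a single noiseless link.

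The undecidable problem that we use comes from the refutation of the Aldous–Lyons conjecture [10], [11], which builds on MIP\* = RE [12]. Two standard ideas also enter the proof. One is that a random function is a good sampler or extractor [13]. The other is the spectral argument that nearly extremal intersecting families are close to dictatorships [14], [15]. We prove the forms that we need.

### C. Results and organization of paper

Section II gives the model and the earlier results. Section III states the main theorem and outlines its proof. Section IV constructs the source and reduces the converse to two lemmas. Section V draws the consequences for computing $R(D)$, and Section VI concludes. The two lemmas are proved in the appendices.

## II. Problem Setup

### A. Notation

We write $[n]=\{1,\dots,n\}$ and $\mathbf x^n=(x_1,\dots,x_n)$. Rates are in nats. The source and reconstruction alphabets $\mathcal X$ and $\widehat{\mathcal X}$ are finite. For a distortion measure $d$ and a codebook $\mathcal C\subseteq\widehat{\mathcal X}^n$, let

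$$
d_n(\mathbf x^n;\mathcal C)=\min_{\hat{\mathbf x}^n\in\mathcal C}\frac1n\sum_{k=1}^n d(x_k,\hat x_k).
$$

### B. The helpful switcher with noisy observations

States $t_1,t_2,\dots$ are drawn IID from a finite set $\mathcal T$. Given the states, the outputs $(x_{1,k},\dots,x_{m,k})$ of $m$ subsources are drawn independently over time from $P(x_1,\dots,x_m\mid t_k)$. The state is the switcher's noisy observation of the subsources.

A switcher with full lookahead chooses its switch positions by a rule

$$
\mathbf s^n=F(\mathbf t^n),\qquad F:\mathcal T^n\to[m]^n .
$$

It observes the states and nothing else. The sequence to be compressed is $x_k=x_{s_k,k}$.

Let $M(n,D)$ be the least size of a codebook for which some rule $F$ gives $\mathbb E\,d_n(\mathbf x^n;\mathcal C)\le D$. Randomizing $F$ does not help, because the expected distortion is an average over deterministic rules. Codes can be concatenated, so

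$$
R(D)=\lim_{n\to\infty}\frac1n\ln M(n,D)=\inf_n\frac1n\ln M(n,D). \tag{1}
$$

An *instance* consists of the alphabets, the distributions and $d$. We consider only instances with rational data in which every source letter has a reconstruction of distortion zero.

### C. Literature Review

*a) Adversarial switcher.* For a hostile switcher, the rate-distortion function is the maximum of the IID rate-distortion function over the distributions that memoryless switching rules can produce [2]. It can be computed to any accuracy.

*b) Helpful switcher with perfect observations.* If the state reveals all the subsource outputs, $R(D)$ is the rate-distortion function of the IID sequence of sets $\{x_{1,k},\dots,x_{m,k}\}$. The distortion of a set is the least distortion of its members [2].

*c) Helpful switcher with noisy observations.* Without action costs or side information, the achievable rate of [5] is

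$$
R(D)\le\min\big[I(T;V)+I(X;\widehat X\mid V)\big]. \tag{2}
$$

The minimum is over $p(v\mid t)$, switch positions $s(v,t)$ and test channels $p(\hat x\mid x,v)$ with $\mathbb E\,d(X,\widehat X)\le D$. The bound is tight for lossless compression. Requiring $V$ to be independent of $T$ gives the exact rate for causal observations [5].

*d) Subgroup tests.* Let $\Gamma$ be a finite set of generators together with their formal inverses. An *action* on a nonempty finite set assigns a permutation to each letter of $\Gamma$, with inverse letters receiving inverse permutations. We write $k\cdot w$ for the image of the point $k$ under the word $w$, read from left to right.

A *test* is a triple $(\Gamma,W,\mathcal A)$, where $W$ is a finite set of words and $\mathcal A$ is a family of subsets of $W$. A point $k$ *passes* if

$$
\{w\in W: k\cdot w=k\}\in\mathcal A .
$$

**Theorem 2.1** (Bowen, Chapman, Lubotzky and Vidick [10]; Bowen, Chapman and Vidick [11]). *There is an algorithm that maps a Turing machine $\mathsf M$ to a test and a rational $\lambda>0$ with the following properties. If $\mathsf M$ halts, there is an action in which every point passes. If $\mathsf M$ does not halt, then in every action at least a fraction $\lambda$ of the points fail.*

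The tests in [10] draw one of finitely many challenges at random. To obtain the form above, let $W$ contain the words of all the challenges, and let $\mathcal A$ consist of the sets accepted by every challenge of positive probability.

We may enlarge $W$ so that it contains the empty word $\emptyset$ and all words $gg^{-1}$, and is closed under deleting the first letter. We may also require every member of $\mathcal A$ to contain $\emptyset$ and all $gg^{-1}$. Neither change affects which points pass.

Finally, we may assume that $\mathcal A$ is nonempty. If it is empty, then $\mathsf M$ does not halt, and we can substitute the test demanding that $g$ fix the point and that $gg$ move it.

## III. $R(D)$ for the helpful switcher

**Theorem 3.1.** *There is an algorithm that, given a Turing machine $\mathsf M$ and a positive integer $\Delta$, outputs an instance with a $\{0,1\}$-valued distortion measure, a positive integer $\kappa$ and a rational $D_0>0$ such that:*

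1. *if $\mathsf M$ halts, then $R(D)\le\ln\kappa$ for all $D\ge0$;*
2. *if $\mathsf M$ does not halt, then $R(D)\ge\ln\kappa+\Delta$ for all $D\in[0,D_0]$.*

*Remarks:*

- In these instances the state $t$ is uniform, and subsource $s$ outputs $(t,s,\nu)$, where $\nu$ is uniform and independent of $t$. The switcher sees one part of the environment perfectly and the other part not at all.
- By Section II-C, the problem has a single-letter solution if the switcher is hostile, or observes perfectly, or observes causally, or if compression is lossless. Uncomputability needs helpfulness, noise, lookahead and loss together.

*Proof outline.* The distortion measure requires the reconstruction to contain hash values of certain labels. Each label consists of a random name supplied by the state and a second name supplied by the switcher. If the switcher pairs two positions and copies the name of each into the label of the other, one hash value serves both. This saves rate.

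Paired positions must also agree on messages, which depend on noise that the switcher has not seen. These messages let each position report on its neighbourhood in the graph of pairings, and the report must pass the test of Theorem 2.1. An action that passes the test therefore gives a code of rate $\ln\kappa$.

Conversely, Lemma 4.1 shows that in any code of nearly this rate, two noise sequences cannot make the received messages agree much more often than the sent messages. Lemma 4.2 shows that this property forces the messages to travel along fixed permutations, which then nearly pass the test. The complete proof is in Section IV and the appendices.

## IV. The construction

### A. Example: a single link

This example is only an illustration and is not used in the proof.

Give each position a *sender* and a *receiver*. The state contains a name $v$ for the sender and a name $\theta$ for the receiver. The switch position contains guesses $\tilde v$ and $\tilde\theta$. The sender's label is $(v,\tilde\theta)$, and the receiver's label is $(\tilde v,\theta)$.

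Let $h(a,b,\cdot)$ be a hash function with values in $[q]$ and a seed in two halves. The noise contains two *requests*, $a$ and $b$. The reconstruction must give the hash of the sender's label under a seed whose first half is $a$. It must also give the hash of the receiver's label under a seed whose second half is $b$. The encoder chooses the other halves freely.

The obvious code describes the noise and two hash values per position. Suppose instead that the switcher and the coder agree on a permutation $\pi$, and that the switcher sets

$$
\tilde v_k=v_{\pi(k)},\qquad \tilde\theta_{\pi(k)}=\theta_k .
$$

The receiver at $k$ and the sender at $\pi(k)$ now have equal labels. The seed $(a_{\pi(k)},b_k)$ meets both requests, so one hash value per position suffices.

The requests are hidden from the switcher so that it cannot tailor its guesses to a known seed. Every permutation gives the same saving, which leaves us free to impose conditions on $\pi$.

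### B. The source and the distortion measure

Fix a test $(\Gamma,W,\mathcal A)$ and integers $Q\ge3$ and $Q_0\ge 2$. Let

$$
\mathcal E=[Q_0]\times[2|W|+1]
$$

be the set of *colours*. A *report* is a tuple

$$
\big(r,\ (r^g)_{g\in\Gamma},\ (e^w)_{w\in W}\big),\qquad r,r^g\in\mathbb Z_Q,\quad e^w\in\mathcal E,
$$

that satisfies

$$
\{w\in W: e^w=e^\emptyset\}\in\mathcal A . \tag{3}
$$

There are $L=|\Gamma|+|W|-1$ *links*. On each link, a report determines a sent message and a received message:

| Link | Sent message | Received message |
|---|---|---|
| pointer link of $g\in\Gamma$ | $r$ | $r^g$ |
| colour link of $gw\in W$ | $(r,e^w)$ | $(r^g,e^{gw})$ |

A *class* is a link together with one possible message on it. Number the classes $1,\dots,J$.

Given a sequence of $n$ reports, let $A_\tau\subseteq[n]$ be the set of positions that send the message of class $\tau$ on its link. Let $B_\tau$ be the set of positions that receive it. As $\tau$ runs over the classes of one link, the sets $A_\tau$ partition $[n]$, and so do the sets $B_\tau$. In particular,

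$$
\sum_{\tau=1}^J|B_\tau|=Ln . \tag{4}
$$

The remaining parameters are integers $q,\ell,\ell',M_1,\dots,M_{2J}$ and functions

$$
h_\tau:[M_{2\tau}]\times[M_{2\tau-1}]\times\{0,1\}^{\ell+\ell'}\to[q].
$$

They are chosen in Appendix I. The instance is as follows.

- The **state** $t$ is uniform. For each class it contains names $v_\tau\in\{0,1\}^\ell$ and $\theta_\tau\in\{0,1\}^{\ell'}$.
- A **switch position** $s$ contains an element $\chi\in[2|W|+1]$. For each class it contains guesses $\tilde v_\tau\in\{0,1\}^\ell$ and $\tilde\theta_\tau\in\{0,1\}^{\ell'}$.
- The **noise** $\nu$ is uniform on its alphabet $\mathcal N$ and independent of $t$. It contains $r\in\mathbb Z_Q$ and $c\in[Q_0]$. For each class it contains requests $a_\tau\in[M_{2\tau}]$ and $b_\tau\in[M_{2\tau-1}]$.
- Subsource $s$ outputs $x=(t,s,\nu)$.

The *sender label* of class $\tau$ is $(v_\tau,\tilde\theta_\tau)$, and the *receiver label* is $(\tilde v_\tau,\theta_\tau)$.

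A reconstruction letter contains an element $\hat\nu\in\mathcal N$ and a report. For each link, let $\tau$ and $\sigma$ be the classes of the report's sent and received messages. The letter also contains, for that link, pairs

$$
(\tilde b,y)\in[M_{2\tau-1}]\times[q],\qquad(\tilde a,y')\in[M_{2\sigma}]\times[q].
$$

We call $\tilde a$ and $\tilde b$ the *free halves*.

The distortion is zero if $\hat\nu=\nu$, the report's $r$ equals that of $\nu$, $e^\emptyset=(c,\chi)$, and on every link

$$
y=h_\tau\big(a_\tau,\tilde b,(v_\tau,\tilde\theta_\tau)\big),\qquad
y'=h_\sigma\big(\tilde a,b_\sigma,(\tilde v_\sigma,\theta_\sigma)\big). \tag{5}
$$

Otherwise the distortion is one. Since $\mathcal A$ is nonempty, every source letter has a reconstruction of distortion zero. Set

$$
\kappa=|\mathcal N|\,q^L .
$$

### C. Achievability

Suppose that every point of an action on $[n]$ passes. Join $k$ to $k\cdot w$ whenever $w\in W$ and $k\cdot w\ne k$. The resulting graph has maximum degree at most $2|W|$, so it has a proper colouring $\chi_1,\dots,\chi_n$ with $2|W|+1$ colours. The switcher always uses this colouring.

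On a link with first letter $g$, pair the receiver at $k$ with the sender at $k\cdot g$. For every class $\tau$ of that link, the switcher sets

$$
\tilde v_{\tau,k}=v_{\tau,k\cdot g},\qquad \tilde\theta_{\tau,k\cdot g}=\theta_{\tau,k}.
$$

The encoder uses the reports

$$
r^g_k=r_{k\cdot g},\qquad e^w_k=(c_{k\cdot w},\chi_{k\cdot w}).
$$

Then $e^w_k=e^\emptyset_k$ exactly when $k\cdot w=k$, so (3) holds.

A paired sender and receiver have the same message. They therefore have the same class $\tau$ and the same label. The encoder gives both the seed $(a_{\tau,k\cdot g},b_{\tau,k})$, so they also have the same hash value.

The reconstruction has distortion zero and is determined by $\boldsymbol\nu^n$ and $Ln$ hash values. Hence $M(n,0)\le\kappa^n$. By (1), this proves part 1 of Theorem 3.1 for any choice of the parameters.

### D. Converse

A *reporting rule* of length $n$ consists of a fixed sequence $\chi_1,\dots,\chi_n$ and a map from noise sequences to sequences of reports. The $k$th report must have the same $r$ as $\nu_k$, and must have $e^\emptyset_k=(c_k,\chi_k)$.

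Call the rule *$\eta$-faithful* if two conditions hold for every class $\tau$. First, for a uniform noise sequence,

$$
\mathbb E|B_\tau|\ge\mathbb E|A_\tau|-\eta n. \tag{6}
$$

Second, for every coupling of two uniform noise sequences,

$$
\mathbb E|B_\tau\cap B'_\tau|\le\mathbb E|A_\tau\cap A'_\tau|+\eta n, \tag{7}
$$

where primes refer to the second sequence.

**Lemma 4.1** (Low rate forces faithfulness). *Given the test, $Q$, $Q_0$, a rational $\eta\in(0,1)$ and $\Delta$, one can compute the remaining parameters and a rational $D_0>0$ with the following property. If $R(D_0)<\ln\kappa+\Delta$, then an $\eta$-faithful reporting rule exists.*

*Proof.* See Appendix I.

**Lemma 4.2** (Faithfulness forces an action). *Given the test and a rational $\lambda>0$, one can compute $Q$, $Q_0$ and $\eta$ with the following property. If an $\eta$-faithful reporting rule exists, then there is an action in which less than a fraction $\lambda$ of the points fail.*

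*Proof.* See Appendix II.

To finish the proof of Theorem 3.1, obtain the test and $\lambda$ from Theorem 2.1. Choose $Q,Q_0,\eta$ by Lemma 4.2, and the other parameters by Lemma 4.1. If $\mathsf M$ does not halt, the two lemmas give $R(D_0)\ge\ln\kappa+\Delta$. Part 2 follows because $R$ is nonincreasing. ∎

## V. Computing $R(D)$

**Corollary 5.1.** *Fix any $\Delta>0$.*

1. *No algorithm, given an instance and a rational $D>0$, outputs a number within $\Delta$ of $R(D)$.*
2. *Every upper or lower bound on $R(D)$ that an algorithm can evaluate to arbitrary accuracy differs from $R(D)$ by more than $\Delta$ for some instance and some $D>0$.*
3. *No computable function of the instance and $D$ bounds the least $n$ for which $\frac1n\ln M(n,D)\le R(D)+\Delta$.*

*Proof.* Apply Theorem 3.1 with an integer gap larger than $2\Delta+1$. An estimate of $R(D_0)$ with error at most $\Delta$ would then decide whether $\mathsf M$ halts. This proves part 1.

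A computable bound with uniformly bounded error would contradict part 1 for a larger $\Delta$. This proves part 2.

Each $M(n,D)$ can be found by exhaustive search. Given a computable bound on $n$ as in part 3, minimizing $\frac1n\ln M(n,D)$ up to that bound would approximate $R(D)$, by (1). This again contradicts part 1. ∎

Part 2 applies to (2). Carathéodory's theorem bounds the alphabet of $V$, and the minimum can then be approximated on a grid. The distortion constraint can be restored after rounding by mixing in a zero-distortion test channel. The same reasoning applies to (2) evaluated on blocks of any fixed length. Each of these bounds is therefore loose by an arbitrarily large amount on some instance.

## VI. Concluding Remarks

In the model of [2], the rate needed against a hostile sensor is a finite-dimensional optimization. The rate attainable with a cooperating sensor that has a noisy preview cannot be approximated by any algorithm. General formulas for the joint design of sensor and code must therefore restrict the model.

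Our alphabets are very large, and the distortion measure is built for the reduction. The theorem does not rule out formulas for binary sources or Hamming distortion. It concerns algorithms that take the instance as input, and we have not exhibited a single instance whose $R(D)$ is a noncomputable number.

The converse also uses the assumption that the switcher sees only the states. The adversary of [2, Section IV] may also see past subsource outputs, which does not change its rate-distortion function. We do not know whether Theorem 3.1 holds for a helper with that extra knowledge.

## Appendix I. Proof of Lemma 4.1

### A. Parameters and hash functions

Choose $\delta\le\eta/(6J+7)$ with $1/\delta$ a positive integer, and put $\epsilon=\delta/(16J)$. Choose $q$ so that

$$
q^{\epsilon}\ge4,\qquad \frac{\delta}{16}\ln q\ge\Delta .
$$

For an integer $\ell$ to be fixed shortly, set

$$
\ell'=4\ell/\epsilon,\qquad \Lambda=\ell+\ell',\qquad K=4q^2\Lambda,
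$$

$$
M_i=K\Big(4^{J+1}q^{J+L+1}\prod_{j<i}M_j\Big)^{1/\epsilon},\qquad
G=\big\lceil K\log_2(qM_{2J}^2)\big\rceil . \tag{8}
$$

Each $M_i$ is polynomial in $\ell$, so $G=O(\ell\log\ell)$. We can therefore find $\ell$ with

$$
G\,2^{-\epsilon\ell}\le\frac1{2q},\qquad 2^{\delta\ell/4}\ge32\,q^{L+2}. \tag{9}
$$

Call a measure $\mu$ on $\{0,1\}^\Lambda$ *diffuse* if its total mass is at most one and each point has mass at most $2^{-\epsilon\ell}$. A seed $(a,b)$ of $h_\tau$ is *bad for $\mu$* if, for some $y$,

$$
\mu\{u:h_\tau(a,b,u)=y\}>2/q .
$$

**Lemma A.1.** *The functions $h_\tau$ can be chosen so that every diffuse measure has fewer than $K$ bad seeds.*

*Proof.* Choose $h_\tau$ uniformly at random. Fix $K$ distinct seeds and a target value for each. Call a label *exceptional* if it hashes to the target under more than $3K/(2q)$ of these seeds.

Labels are exceptional independently. By Hoeffding's inequality, each is exceptional with probability at most $e^{-K/(2q^2)}\le2^{-2\Lambda}$. The probability of more than $G$ exceptional labels is thus at most $2^{-\Lambda(G+1)}$. There are at most $(qM_{2J}^2)^K\le2^G$ choices of seeds and targets. So some $h_\tau$ has at most $G$ exceptional labels for every choice, and exhaustive search finds one.

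For this $h_\tau$ and any diffuse $\mu$, the masses of the $K$ target events sum to at most

$$
\frac{3K}{2q}+KG\,2^{-\epsilon\ell}\le\frac{2K}{q}.
$$

They cannot all exceed $2/q$. ∎

The instance is now fixed. Choose a rational $D_0\in(0,\delta^2]$ with

$$
H_b(\sqrt{D_0})+\sqrt{D_0}\,\ln|\widehat{\mathcal X}|\le\frac{\delta}{32}\ln q, \tag{10}
$$

where $H_b$ is the binary entropy function.

### B. How many state sequences one codeword can serve

Fix $n$ and a switching rule $F$. All labels are now functions of the uniform sequence $\mathbf t^n$. In this subsection $\mathbb P$ denotes probability over $\mathbf t^n$ alone.

For $A,B\subseteq[n]$, let $v_{\tau,A}$ be the sender names of class $\tau$ at the positions in $A$. Let $u_{\tau,B}$ be the receiver labels of class $\tau$ at the positions in $B$. Call $(A,B)$ *$\tau$-decodable at $\mathbf t^n$* if the values taken at $\mathbf t^n$ satisfy

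$$
\mathbb P(v_{\tau,A}\mid u_{\tau,B})\ge2^{-\delta\ell n}.
$$

A reconstruction sequence *carries* $\boldsymbol\nu^n$ if its $\hat\nu$ components equal $\boldsymbol\nu^n$.

**Lemma A.2.** *For all but a fraction $J(J+1)2^{-n}$ of the noise sequences $\boldsymbol\nu^n$, the following holds. For every reconstruction sequence $z$ carrying $\boldsymbol\nu^n$ and every class $\tau$,*

$$
\mathbb P\big(z\text{ has distortion zero and }(A_\tau,B_\tau)\text{ is not $\tau$-decodable}\big)\le(2J+3)\,q^{-(L+\delta/4)n},
$$

*where $A_\tau$ and $B_\tau$ are the sets determined by $z$.*

*Proof.* Put $\omega=q^{-(L+1)n}$. Once $\boldsymbol\nu^n$ and $z$ are fixed, so are all the seeds and the claimed hash values.

Let $E_\sigma$ be the event that the receiver equations (5) hold on $B_\sigma$ for class $\sigma$. Let $E_*$ be the event that the sender equations hold on $A_\tau$ for class $\tau$ and that $(A_\tau,B_\tau)$ is not $\tau$-decodable. We impose these $J+1$ events in the order

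$$
E_1,\dots,E_\tau,\ E_*,\ E_{\tau+1},\dots,E_J .
$$

At each stage, $\Omega$ denotes the intersection of the earlier events. We may assume that it has positive probability.

Within a stage, visit its positions in increasing order. Define the *posterior* of the current label as follows.

- At stage $E_\sigma$, condition on $\Omega$ and on the class-$\sigma$ receiver labels already visited.
- At stage $E_*$, condition on $E_1\cap\dots\cap E_{\tau-1}$, on $u_{\tau,B_\tau}$, and on the *records* of the senders already visited.

A position is *light* if its label has posterior probability at most $2^{-\epsilon\ell}$, and *heavy* otherwise. A sender's record consists of its true hash value under its seed and one bit saying whether it is light. Given the conditioning, at most $2^{\epsilon\ell}$ labels would make the position heavy. The posterior restricted to the other labels is a diffuse measure.

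A position is *bad* if its request equals the corresponding half of some seed that is bad for this diffuse measure. A position *succeeds* if it is light, is not bad, and satisfies its hash equation.

**Step 1: many successes are unlikely.** Given the conditioning, a position succeeds with probability at most $2/q$. The conditioning also determines which earlier positions of the stage succeeded. A union bound over sets of positions gives, for every $N$,

$$
\mathbb P(\text{at least $N$ successes}\mid\Omega)\le4^nq^{-N}. \tag{11}
$$

At stage $E_*$ we first obtain this bound given $E_1\cap\dots\cap E_{\tau-1}$ and $u_{\tau,B_\tau}$. Since $u_{\tau,B_\tau}$ determines whether $E_\tau$ occurs, averaging gives (11).

**Step 2: few positions are bad.** The requests of the stage lie in $[M_i]$, where $i=2\sigma-1$ for $E_\sigma$ and $i=2\tau$ for $E_*$. Apart from $\boldsymbol\nu^n$, the posteriors of the stage use only the following parts of $z$:

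- the sets $A_\sigma,B_\sigma$ of all classes;
- the claimed hash values of at most $J$ stages;
- at most $n$ free halves from each alphabet $[M_j]$ with $j<i$.

In particular, the posteriors at stage $E_*$ do not use the free halves of the class-$\tau$ receivers, which lie in $[M_{2\tau}]$. This is why that stage conditions on their labels.

Call these data a *program*. There are at most $\big(4^Jq^J\prod_{j<i}M_j\big)^n$ programs.

Fix a program and $\mathbf t^n$, and let the noise be random. If $\mathbf t^n$ lies outside the conditioning event of the stage, declare no position bad. That event does not depend on the stage's own requests. The posterior at a position does not depend on those requests at that position or later ones. Each position is therefore bad with conditional probability at most $K/M_i$, given the rest of the noise and the earlier requests of the stage.

So the probability of at least $\epsilon n$ bad positions is at most $2^n(K/M_i)^{\epsilon n}$. By (8), the sum of this bound over all programs is at most $2^{-n}\omega$.

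Average over $\mathbf t^n$ and apply Markov's inequality. For all but a fraction $2^{-n}$ of the noise sequences,

$$
\mathbb P(\text{some program has at least $\epsilon n$ bad positions})\le\omega . \tag{12}
$$

Discard the noise sequences for which (12) fails for some $\tau$ and some stage. They form a fraction at most $J(J+1)2^{-n}$.

**Step 3: most receivers are light.** Consider the sequences in $\Omega$ with at least $\epsilon n$ heavy positions at stage $E_\sigma$. Their labels on $B_\sigma$ are determined by the set of heavy positions, the light labels, and an index in a list of size at most $2^{\epsilon\ell}$ for each heavy label. The names $\theta_{\sigma,k}$, $k\in B_\sigma$, therefore take at most

$$
2^n\,2^{\epsilon\ell n}\,2^{\ell n}\,2^{\ell'(|B_\sigma|-\epsilon n)}
$$

values on these sequences. These names are uniform, and $\epsilon\ell'=4\ell$. The sequences thus have total probability at most $2^{-\ell n}\le\omega$.

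Combining this with (11) and (12) gives

$$
\mathbb P(\Omega\cap E_\sigma)\le4^nq^{-|B_\sigma|+2\epsilon n}\,\mathbb P(\Omega)+2\omega . \tag{13}
$$

**Step 4: without decodability, many senders are light.** Consider the sequences in $\Omega\cap E_*$ with fewer than $(\delta/2+\epsilon)n$ light positions at stage $E_*$. Given $u_{\tau,B_\tau}$, the names $v_{\tau,A_\tau}$ are determined by the records, the names at the light positions, and a list index at each heavy position. They take at most

$$
(2q)^n\,2^{(\delta/2+2\epsilon)\ell n}
$$

values. Since decodability fails, each of these values has conditional probability less than $2^{-\delta\ell n}$ given $u_{\tau,B_\tau}$. By (9), the sequences have total probability at most $(2q)^n2^{-\delta\ell n/4}\le\omega$.

Combining this with (11) and (12) gives

$$
\mathbb P(\Omega\cap E_*)\le4^nq^{-\delta n/2}\,\mathbb P(\Omega)+2\omega . \tag{14}
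$$

**Step 5: combining the stages.** By the choice of $\epsilon$ and $q$,

$$
4^{(J+1)n}q^{2J\epsilon n}\le q^{4J\epsilon n}=q^{\delta n/4}.
$$

Iterate (13) and (14), and use (4). The intersection of all $J+1$ events has probability at most

$$
q^{\delta n/4}\big(q^{-Ln-\delta n/2}+2(J+1)\omega\big)\le(2J+3)\,q^{-(L+\delta/4)n}.\qquad∎
$$

### C. From decodability to faithfulness

Suppose that $R(D_0)<\ln\kappa+\Delta$. For all large $n$ there is a switching rule and a codebook of size at most $\kappa^nq^{\delta n/16}$ with expected distortion at most $D_0$.

Add to the codebook every sequence within Hamming distance $\sqrt{D_0}\,n$ of a codeword. By (10), its size is now at most $\kappa^nq^{3\delta n/32}$. By Markov's inequality, it contains a codeword of distortion zero with probability at least $1-\sqrt{D_0}\ge1-\delta$.

Each codeword carries exactly one noise sequence. So all but a fraction $q^{-\delta n/32}$ of the noise sequences are carried by at most $q^{(L+\delta/8)n}$ codewords. Apply Lemma A.2 to these codewords and take a union bound. With probability $1-o(1)$, every codeword of distortion zero has $(A_\tau,B_\tau)$ $\tau$-decodable for every $\tau$.

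Call $\mathbf t^n$ *regular* if, for every $\tau$, any two pairs $(A,B)$ and $(A',B')$ that are $\tau$-decodable at $\mathbf t^n$ satisfy

$$
|A\cup A'|\le|B\cup B'|+3\delta n . \tag{15}
$$

We claim that $\mathbf t^n$ is regular with probability $1-o(1)$. Fix $\tau$ and four sets violating (15), and condition on all the names $\theta_{\tau,k}$. The receiver labels on $B\cup B'$ then take at most $2^{\ell|B\cup B'|}$ values. For each of them, decodability of both pairs leaves at most $2^{2\delta\ell n}$ possibilities for $v_{\tau,A\cup A'}$. These sender names are uniform and independent of the $\theta_{\tau,k}$. Both pairs are therefore decodable with probability at most $2^{-\delta\ell n}$. The union bound $J\,16^n2^{-\delta\ell n}$ tends to zero by (9), which proves the claim.

For large $n$ we can now fix a regular $\mathbf t^n$ with the following property. A fraction at least $1-2\delta$ of the noise sequences have a codeword of distortion zero that is decodable in every class. Call these noise sequences *good*.

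Assign such a codeword to each good noise sequence. To every other noise sequence, assign any reconstruction of distortion zero. The reports form a reporting rule, with the $\chi_k$ given by $F(\mathbf t^n)$.

For a good noise sequence, (15) with two equal pairs gives $|A_\tau|\le|B_\tau|+3\delta n$ in every class. This proves (6), since $5\delta\le\eta$. On each link, the sizes $|A_\tau|$ and the sizes $|B_\tau|$ both sum to $n$. Hence also $|B_\tau|\le|A_\tau|+3J\delta n$.

For two good noise sequences, (15) now gives

$$
|B_\tau\cap B_\tau'|=|B_\tau|+|B'_\tau|-|B_\tau\cup B'_\tau|\le|A_\tau\cap A'_\tau|+(6J+3)\delta n .
$$

Under any coupling, both sequences are good with probability at least $1-4\delta$. Since $(6J+7)\delta\le\eta$, this proves (7). ∎

## Appendix II. Proof of Lemma 4.2

Fix an $\eta$-faithful reporting rule. We write $\operatorname{avg}_k$ for the average over $k\in[n]$. The letter $C$ denotes constants that are computable from $Q$ and may change from line to line. They do not depend on $n$.

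### A. Pointer links follow permutations

**Lemma B.1.** *For each $g\in\Gamma$ there is a permutation $\pi_g$ of $[n]$ with*

$$
\operatorname{avg}_k\Pr\big(r^g_k\ne r_{\pi_g(k)}\big)\le C\sqrt\eta . \tag{16}
$$

*Proof.* Fix $i\in\mathbb Z_Q$, and put

$$
p=1/Q,\qquad \xi_j=1(r_j=i),\qquad f_k=1(r^g_k=i),\qquad p_k=\mathbb Ef_k .
$$

Let $\psi_k=\sum_j\beta_{kj}(\xi_j-p)$ be the orthogonal projection of $f_k$ onto the span of the variables $\xi_j-p$. Put $\gamma_k=\operatorname{Var}f_k-\mathbb E\psi_k^2\ge0$.

Couple two noise sequences as follows. Draw the pairs $(\xi_j,\xi'_j)$ independently, with the correct marginals and never both equal to one. Then draw the two noise sequences independently given their indicators. The correlation of $\xi_j$ and $\xi'_j$ is $-\rho$, where $\rho=p/(1-p)\le1/2$.

Expand $\mathbb E[f_k\mid\xi]$ in the orthonormal product basis. In $\mathbb Ef_kf'_k$, a squared coefficient of degree $j$ is multiplied by $(-\rho)^j$, which is at least $-\rho^3$ when $j\ge2$. Therefore

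$$
\mathbb Ef_kf'_k\ge p_k^2-\rho\,\mathbb E\psi_k^2-\rho^3\gamma_k
=\frac{(p_k-p)^2+p(p_k-p)}{1-p}+(\rho-\rho^3)\gamma_k .
$$

Under this coupling, the two sender sets of the class are disjoint. So (7) gives $\operatorname{avg}_k\mathbb Ef_kf'_k\le\eta$, while (6) gives $\operatorname{avg}_kp_k\ge p-\eta$. It follows that

$$
\varepsilon_k:=\mathbb E(f_k-p-\psi_k)^2=(p_k-p)^2+\gamma_k
\qquad\text{satisfies}\qquad
\operatorname{avg}_k\varepsilon_k\le C\eta .
$$

The sum $\psi_k$ has independent terms and variance at most one, so $\mathbb E\psi_k^4\le C$. By the Cauchy–Schwarz inequality, its second and third moments are within $C\sqrt{\varepsilon_k}$ of those of $f_k-p$. Since $f_k$ is Boolean, those moments are within $\sqrt{\varepsilon_k}$ of $p(1-p)$ and $p(1-p)(1-2p)$. As $p\ne1/2$, we obtain

$$
\Big|\sum_j\beta_{kj}^2-1\Big|\le C\sqrt{\varepsilon_k},\qquad
\Big|\sum_j\beta_{kj}^3-1\Big|\le C\sqrt{\varepsilon_k}.
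$$

Now $\sum_j\beta_{kj}^3\le(\max_j\beta_{kj})\sum_j\beta_{kj}^2$. When $\varepsilon_k$ is small, some index $j=j_i(k)$ therefore has $\beta_{kj}\ge1-C\sqrt{\varepsilon_k}$. For this index,

$$
\mathbb E\big(\psi_k-(\xi_j-p)\big)^2=p(1-p)\Big(\sum_{j'}\beta_{kj'}^2-2\beta_{kj}+1\Big)\le C\sqrt{\varepsilon_k},
$$

and so $\Pr(f_k\ne\xi_j)\le C\sqrt{\varepsilon_k}$. When $\varepsilon_k$ is not small, this last bound holds for any $j$ after increasing $C$. Averaging over $k$ gives

$$
\operatorname{avg}_k\Pr\big(1(r^g_k=i)\ne1(r_{j_i(k)}=i)\big)\le C\sqrt\eta . \tag{17}
$$

Suppose that $j_i(k)\ne j_0(k)$. Then with probability $Q^{-2}$ both $r_{j_i(k)}=i$ and $r_{j_0(k)}=0$, and $r^g_k$ cannot equal both values. By (17), the fraction of such $k$ is at most $C\sqrt\eta$. Hence (16) holds with the map $j_0$ in place of $\pi_g$.

It remains to make this map a bijection. Let $S$ be its image. Use a coupling with $r'_j=r_j$ on $S$ and $r'_j=r_j+1$ elsewhere. The sent messages agree at $|S|$ positions. The received messages agree at no fewer than $(1-C\sqrt\eta)n$ positions in expectation. Summing (7) over the $Q$ classes of the link gives $|S|\ge(1-C\sqrt\eta)n$. Changing $j_0$ at $n-|S|$ positions makes it a permutation, and (16) follows. ∎

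For now, define $k\cdot w$ by composing the permutations $\pi_g$. We do not yet know that $\pi_{g^{-1}}=\pi_g^{-1}$.

### B. Colour links follow the same permutations

For $w\in W$, put

$$
\delta_w=\operatorname{avg}_k\Pr\big(e^w_k\ne e^\emptyset_{k\cdot w}\big).
$$

Thus $\delta_\emptyset=0$.

**Lemma B.2.** *For every $gw\in W$,*

$$
\delta_{gw}\le|\mathcal E|\Big(2\delta_w+\frac1{Q-1}+C\sqrt\eta\Big)^{1/2}. \tag{18}
$$

*Proof.* Write $\bar e_j=e^\emptyset_{j\cdot w}$. This depends on the noise only through $\mathbf c^n$. Fix a colour $e\in\mathcal E$.

Couple two noise sequences as follows. Draw all their components other than $\mathbf r^n$ and $\mathbf r'^n$ independently. Given these, draw the pairs $(r_j,r'_j)$ independently over $j$. If $\bar e_j=\bar e'_j=e$, the pair is uniform among pairs of distinct values. Otherwise it is uniform on $\mathbb Z_Q^2$. Both noise sequences are uniform.

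Suppose that position $j$ sends the same message $(i,e)$ under both sequences. Then $r_j=r'_j$, so $\bar e_j$ and $\bar e'_j$ are not both $e$. Hence $e^w_j\ne\bar e_j$ under at least one of the two sequences. Given either sequence, the probability that $r_j=r'_j$ is at most $1/Q$. The expected number of such positions is therefore at most $2\delta_wn/Q$.

Put

$$
\phi_k=1\big(e^{gw}_k=e,\ \bar e_{k\cdot g}\ne e\big).
$$

Sum (7) over the classes $(i,e)$, $i\in\mathbb Z_Q$, of the colour link of $gw$. Using (16) to replace $r^g_k$ by $r_{k\cdot g}$, we get

$$
\operatorname{avg}_k\Pr\big(r_{k\cdot g}=r'_{k\cdot g},\ \phi_k=\phi'_k=1\big)\le\frac{2\delta_w}{Q}+C\sqrt\eta . \tag{19}
$$

We now bound the left side from below. Fix $k$ and put $j=k\cdot g$. Condition on the components of both noise sequences other than $\mathbf r^n$ and $\mathbf r'^n$. Let $m_i$ be the conditional mean of $\phi_k$ given also $r_j=i$, and define $m'_i$ in the same way.

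If $\bar e_j\ne e$, then $r_j$ and $r'_j$ are independent. At every other position, the conditional expectation operator of the coupling has norm at most $1/(Q-1)$ on functions of mean zero. The tensor product of these operators has the same bound. Hence the conditional probability of the event in (19) is at least

$$
\frac1{Q^2}\sum_{i\in\mathbb Z_Q}\Big(m_im'_i-\frac1{Q-1}\Big).
$$

If $\bar e_j=e$, then every $m_i$ is zero, and this bound holds trivially.

The variables $m_i$ and $m'_i$ are independent, each with mean $\mathbb E[\phi_k\mid r_j=i]$. Remove the conditioning and apply Jensen's inequality over $i$. The probability of the event in (19) is then at least

$$
\frac1Q\Big((\mathbb E\phi_k)^2-\frac1{Q-1}\Big).
$$

Comparison with (19) yields

$$
\operatorname{avg}_k(\mathbb E\phi_k)^2\le2\delta_w+\frac1{Q-1}+C\sqrt\eta .
$$

Finally, $\bar e_{k\cdot g}=e^\emptyset_{k\cdot gw}$. Applying Jensen's inequality over $k$ and summing over $e$ gives (18). ∎

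### C. The action

Choose a rational $\zeta>0$ with

$$
2\zeta|W|\Big(1+\sum_{w\in W}|w|\Big)<\lambda ,
$$

where $|w|$ is the length of $w$. Choose $Q_0\ge\max(2,1/\zeta)$, which fixes $|\mathcal E|$.

The recursion (18) starts from $\delta_\emptyset=0$ and has finitely many steps. We can therefore compute first $Q$, and then $\eta$, so that $\delta_w\le\zeta$ for all $w\in W$.

Suppose that $e^w_k=e^\emptyset_{k\cdot w}$ for every $w\in W$, and that $c_{k\cdot w}\ne c_k$ whenever $w\in W$ and $k\cdot w\ne k$. Then

$$
\{w\in W:k\cdot w=k\}=\{w\in W:e^w_k=e^\emptyset_k\},
$$

and this set belongs to $\mathcal A$ by (3). For a uniform $k$ and uniform noise, the supposition fails with probability at most $|W|(\zeta+1/Q_0)\le2\zeta|W|$. The set on the left does not depend on the noise. It therefore belongs to $\mathcal A$ for all but $2\zeta|W|n$ points $k$.

Every member of $\mathcal A$ contains the words $gg^{-1}$. So $\pi_{g^{-1}}$ differs from $\pi_g^{-1}$ at no more than $2\zeta|W|n$ points. For each generator $g$, replace $\pi_{g^{-1}}$ by $\pi_g^{-1}$. The result is an action.

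Since all the maps involved are bijections, the replacement changes $k\cdot w$ for at most $2\zeta|W||w|n$ points $k$. By the choice of $\zeta$, fewer than $\lambda n$ points fail the test in this action. ∎

## References

[1] T. Berger, "The source coding game," *IEEE Trans. Inform. Theory*, vol. 17, pp. 71–76, 1971.

[2] H. Palaiyanur, C. Chang and A. Sahai, "The source coding game with a cheating switcher," arXiv:0712.2870, 2007.

[3] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, vol. 2, pp. 289–293, 1958.

[4] S. Gelfand and M. Pinsker, "Coding for channel with random parameters," *Probl. Control Inform. Theory*, vol. 9, pp. 19–31, 1980.

[5] L. Zhao, Y.-K. Chia and T. Weissman, "Compression with actions," *IEEE Trans. Inform. Theory*, vol. 60, 2014.

[6] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Communications*, vol. 9, 2018.

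[7] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inform. Theory*, vol. 69, 2023.

[8] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465.

[9] "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[10] L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110.

[11] L. Bowen, M. Chapman and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[12] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, "MIP\* = RE," arXiv:2001.04383.

[13] D. Zuckerman, "Randomness-optimal oblivious sampling," *Random Structures and Algorithms*, vol. 11, pp. 345–367, 1997.

[14] E. Friedgut, G. Kalai and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, vol. 29, pp. 427–437, 2002.

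[15] N. Alon, I. Dinur, E. Friedgut and B. Sudakov, "Graph products, Fourier analysis and spectral techniques," *Geom. Funct. Anal.*, vol. 14, pp. 913–940, 2004.
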